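# A short proof that a bounded Weyl symbol gives a bounded metaplectic Toeplitz operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coburn, Hitrik, Sjöstrand and White proved that a Toeplitz operator on the Bargmann space with symbol $e^Q$, where $Q$ is a complex inhomogeneous quadratic polynomial, is bounded if its Weyl symbol is bounded. Their proof uses positive complex canonical transformations and Fourier integral operators in the complex domain. We prove the full theorem using only the Gaussian integral, the reproducing formula and the Cauchy–Schwarz inequality. A short supplement gives the converse, and shows that the operator norm and the supremum of the Weyl symbol are comparable, with constants depending only on the dimension.

## 1. Introduction

### The theorem

Let $\Phi_0$ be a strictly plurisubharmonic real quadratic form on $\mathbb C^n$. Its Hermitian part $\Phi_{\rm herm}(x)=\frac12(\Phi_0(x)+\Phi_0(ix))$ is positive definite. Let $L(dx)$ be Lebesgue measure, and put $L^2_{\Phi_0}=L^2(\mathbb C^n,e^{-2\Phi_0}L(dx))$. Let $\Pi$ be the orthogonal projection of $L^2_{\Phi_0}$ onto its subspace $H_{\Phi_0}$ of entire functions.

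Let $Q$ be a complex polynomial in $x,\bar x$ of degree at most two, whose homogeneous quadratic part $q$ satisfies
$$
\operatorname{Re}q(x)<\Phi_{\rm herm}(x),\qquad x\neq0. \tag{1}
$$
The Toeplitz operator $T=\operatorname{Top}(e^Q)$ is defined by
$$
Tu=\Pi(e^Qu),\qquad u\in\mathcal D=\{u\in H_{\Phi_0}:\ e^Qu\in L^2_{\Phi_0}\}.
$$
As recalled below, $\mathcal D$ is dense. As usual, $T$ is called bounded if it extends to a bounded operator on $H_{\Phi_0}$.

The Weyl symbol of $T$ is a function on $\Lambda_{\Phi_0}=\{(x,\frac2i\partial_x\Phi_0(x)):x\in\mathbb C^n\}$. In the coordinate $x$ it is the heat transform
$$
a(x)=c\int e^{-4\Phi_{\rm herm}(x-s)}e^{Q(s)}\,L(ds),\qquad c^{-1}=\int e^{-4\Phi_{\rm herm}(s)}\,L(ds). \tag{2}
$$
This is the standard formula, used in [5, (3.5)–(3.6)]. Our proof also verifies it; see Remark 1.

**Theorem 1** (Coburn–Hitrik–Sjöstrand–White [5, Theorem 1.1]). *Assume (1). If $a$ is bounded, then $T$ is bounded on $H_{\Phi_0}$.*

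The statement in [5] also assumes $\det\partial_x\partial_{\bar x}(2\Phi_0-q)\ne0$. We do not use this condition, which in fact follows from (1); see Remark 2.

### Previous results

Berger and Coburn [2] conjectured that a Toeplitz operator is bounded if and only if its Weyl symbol is bounded. For general symbols both implications are false; see Looi [9] and Virtanen [12].

For the symbols $e^Q$ both implications hold. Theorem 1 was proved for homogeneous $Q$ by Coburn, Hitrik and Sjöstrand [3], and in general in [5]. The converse was proved for homogeneous $Q$ in [4], and in general by Xiong [13]. These last two papers quote the sufficiency from [3] and [5]. I know of no earlier proof of the full Theorem 1 other than the one in [5].

That proof attaches a complex affine canonical transformation to $T$ and factors it into a linear map and a complex translation. It then uses:

- the characterization of positive complex canonical transformations, which is the main theorem of [3], together with [3, Proposition B.1];
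- the action of complex translations on weights;
- a description of the intersection of two I-Lagrangian planes;
- the mapping theory of complex Fourier integral operators between weighted spaces.

### What is new

The proof in Section 2 needs none of these tools, and it does not pass through the homogeneous case. It studies the matrix coefficients $K(z,w)$ of $T$ between normalized reproducing kernels, in three steps.

1. $K(z,w)$ is a Gaussian average of $a$ times a phase, so $|K|\le\|a\|_\infty$.
2. In each variable, $|K|$ is a Gaussian whose shape does not depend on the other variable. A bound on its height is therefore a bound on its integral.
3. Schur's test finishes the proof.

The same formulas give the following estimate, proved separately in Section 3. We put $\|T\|=\infty$ if $T$ is unbounded.

**Theorem 2.** *Assume (1). Then*
$$
2^{-n}\|a\|_\infty\le\|T\|\le4^n\|a\|_\infty ,
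$$
*and the constant $2^{-n}$ is best possible.*

This contains the boundedness theorems of [3, 4, 5, 13]. To my knowledge, the uniformity in $Q$ is new.

The individual ingredients are known. The identity in Step 1 is the classical pairing of a Weyl symbol with the Wigner function of two coherent states; see [6]. Operators with Gaussian kernels have a long history, including work of Howe [8] and Neretin [10]. The Gaussian form of $K$ and its decay in one variable appear in [4, §2] and [13, §2], where they are used for the converse. For $n=1$, Sang and Zhao [11] characterize bounded Gaussian integral operators in terms of the coefficients of the kernel, by completing the square in each variable and discretizing. Bauer and Fulsche [1] used integral kernel estimates to reprove the Berger–Coburn bound for heat transforms at times before the Weyl time. The contribution here is the observation that Steps 1 and 2 together already prove Theorem 1.

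## 2. Proof of Theorem 1

### Normalization

Write $\Phi_0=\Phi_{\rm herm}+\operatorname{Re}h$, where $h$ is a holomorphic quadratic form. Multiplication by $e^{-h}$ is unitary from $L^2_{\Phi_0}$ onto $L^2_{\Phi_{\rm herm}}$. It preserves holomorphy and commutes with multiplication by $e^Q$. Since (1) and (2) involve only $\Phi_{\rm herm}$, we may assume $h=0$. After a complex linear change of variables, we may assume $\Phi_0(x)=|x|^2/2$.

From now on $ds,dt,dz,\dots$ denote $\pi^{-n}$ times Lebesgue measure on $\mathbb C^n$, and $f=e^Q$. Thus $\operatorname{Re}q(s)<|s|^2/2$ for $s\ne0$, and
$$
\langle u,v\rangle=\int u(s)\overline{v(s)}\,e^{-|s|^2}ds,\qquad a(t)=2^n\int f(s)\,e^{-2|t-s|^2}ds .
$$
We write $z\cdot w=\sum z_jw_j$ and $[y,s]=\operatorname{Im}(y\cdot\bar s)$.

### Three standard facts

**(A) The reproducing formula** [6, §1.6]. Let $k_z(s)=e^{s\cdot\bar z-|z|^2/2}$. Then $\langle v,k_z\rangle=e^{-|z|^2/2}(\Pi v)(z)$ for $v\in L^2_{\Phi_0}$. Hence, for $u\in H_{\Phi_0}$ and $v\in L^2_{\Phi_0}$,
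$$
\langle u,v\rangle=\int\langle u,k_w\rangle\langle k_w,v\rangle\,dw,\qquad
\|\Pi v\|^2=\int|\langle v,k_z\rangle|^2\,dz. \tag{3}
$$

**(B) The Gaussian integral** [6, Appendix A], [7, §7.6]. Let $S$ be a complex symmetric $2n\times2n$ matrix with positive definite real part. There is a constant $c_S\neq0$ such that
$$
\int_{\mathbb R^{2n}}e^{-s^{\top}Ss+2b^{\top}s}\,ds=c_S\,e^{b^{\top}S^{-1}b},\qquad b\in\mathbb C^{2n}.
$$
In the scalar case, for $\lambda>0$ and $m,y\in\mathbb C^n$,
$$
\lambda^n\int e^{-\lambda|t-m|^2+2i[y,t]}\,dt=e^{2i[y,m]-|y|^2/\lambda}. \tag{4}
$$

**(C) Completing the square.** Let $p$ be a real polynomial of degree at most two on $\mathbb C^n=\mathbb R^{2n}$, with quadratic part $p_2$. If $e^p\in L^2(dz)$, then $p_2$ is negative definite and
$$
\int e^{p(z)}\,dz=\big(\max e^p\big)\int e^{p_2(z)}\,dz .
$$
Indeed, after diagonalizing $p_2$, the function $e^p$ is a constant times a product of one-variable functions $e^{\alpha\tau^2+\beta\tau}$. Square integrability forces each $\alpha<0$. Then $p(z)=p(z_0)+p_2(z-z_0)$, where $z_0$ is the maximum point of $p$.

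### The kernel

Since $|k_z(s)|^2e^{-|s|^2}=e^{-|s-z|^2}$, we have $\|k_z\|=1$, and (1) shows that $fk_z$ and $\bar fk_z$ belong to $L^2_{\Phi_0}$. In particular $\mathcal D$ contains every $k_z$, so it is dense by (3). Put
$$
K(z,w)=\langle fk_w,k_z\rangle=\langle k_w,\bar fk_z\rangle .
$$
Substituting $z=x+y$ and $w=x-y$ in the definition gives
$$
K(x+y,x-y)=e^{-|y|^2}\int f(s)\,e^{-|s-x|^2+2i[y,s]}\,ds. \tag{5}
$$
Assume now that $M=\|a\|_\infty<\infty$.

### Step 1: $|K|\le M$

The parallelogram law gives
$$
2|t-s|^2+2|t-x|^2=|s-x|^2+4\big|t-\tfrac{s+x}2\big|^2 .
$$
Insert the definition of $a$, and then use (4) and (5):
$$
\begin{aligned}
2^n\int a(t)\,e^{-2|t-x|^2+4i[y,t]}\,dt
&=\int f(s)\,e^{-|s-x|^2}\Big(4^n\int e^{-4|t-\frac{s+x}2|^2+4i[y,t]}\,dt\Big)ds\\
&=\int f(s)\,e^{-|s-x|^2+2i[y,s+x]-|y|^2}\,ds\\
&=e^{2i[y,x]}\,K(x+y,x-y).
\end{aligned}\tag{6}
$$
Fubini's theorem applies because $\int|f(s)|e^{-|s-x|^2}ds<\infty$ by (1). Since $2^n\int e^{-2|t-x|^2}dt=1$, the left side has modulus at most $M$. Hence $|K|\le M$ everywhere.

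### Step 2: the integrals of $|K|$ in each variable are bounded

The integral in (5) has the form (B). Its quadratic part $q(s)-|s|^2$ is independent of $(x,y)$ and has negative definite real part. Its vector $b$ is affine in the real coordinates of $(x,y)$. Therefore
$$
|K(z,w)|=e^{R(z,w)}
$$
for some real polynomial $R$ of degree at most two. Let $R_2$ be the quadratic part of $R$.

By (3),
$$
\int|K(z,w)|^2dz=\|\Pi(fk_w)\|^2<\infty,\qquad
\int|K(z,w)|^2dw=\|\Pi(\bar fk_z)\|^2<\infty .
$$
So (C) applies to $R$ in each variable separately. The quadratic part of $z\mapsto R(z,w)$ is $R_2(z,0)$, whatever $w$ is. The quadratic part of $w\mapsto R(z,w)$ is $R_2(0,w)$, whatever $z$ is. By (C) and Step 1,
$$
\int|K(z,w)|\,dz\le C_1M,\qquad \int|K(z,w)|\,dw\le C_2M, \tag{7}
$$
with the finite constants
$$
C_1=\int e^{R_2(z,0)}dz,\qquad C_2=\int e^{R_2(0,w)}dw .
$$

### Step 3: Schur's test

Let $u\in\mathcal D$ and $U(w)=\langle u,k_w\rangle$. By (3), $\int|U|^2dw=\|u\|^2$ and
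$$
\langle Tu,k_z\rangle=\langle u,\bar fk_z\rangle=\int K(z,w)\,U(w)\,dw .
$$
By (3), the Cauchy–Schwarz inequality and (7),
$$
\|Tu\|^2\le\int\Big(\int|K(z,w)|\,dw\Big)\Big(\int|K(z,w)|\,|U(w)|^2dw\Big)dz\le C_1C_2M^2\|u\|^2. \tag{8}
$$
This proves Theorem 1. ∎

**Remark 1.** In our normalization, Weyl quantization on the Bargmann space is
$$
(\operatorname{Op}(a)u)(z)=2^n\int a(t)\,e^{2(z-t)\cdot\bar t}\,u(2t-z)\,dt .
$$
Taking $u=k_w$, one sees that (6) says exactly that $\operatorname{Op}(a)k_w=Tk_w$. So the proof itself verifies, on the reproducing kernels, that (2) is the Weyl symbol of $T$.

**Remark 2.** Let $B_{jk}=\partial_{x_j}\partial_{\bar x_k}(2\Phi_0-q)$. Then
$$
\sum_{j,k} B_{jk}x_j\bar x_k=2\Phi_{\rm herm}(x)-\tfrac12\big(q(x)+q(ix)\big).
$$
By (1), this has positive real part for $x\ne0$, so $\det B\ne0$. The hypotheses of Theorem 1 are therefore equivalent to those of [5].

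## 3. Supplement: proof of Theorem 2

Nothing in this section is needed for Theorem 1. We keep the normalization of Section 2, which changes neither $\|T\|$ nor $\|a\|_\infty$. Formula (5) and the representation $|K|=e^R$ use only (1).

### The lower bound

Suppose that $T$ is bounded. Then $|K(z,w)|=|\langle Tk_w,k_z\rangle|\le\|T\|$.

Multiply (5) by $2^ne^{-2i[y,x]}$ and integrate in $y$. The double integral converges absolutely, and (4) gives $\int e^{-|y|^2+2i[y,s-x]}dy=e^{-|s-x|^2}$. Hence
$$
a(x)=2^n\int e^{-2i[y,x]}\,K(x+y,x-y)\,dy. \tag{9}
$$
Fix $x$ and let $p(y)=R(x+y,x-y)$. By (5), $p(y)+|y|^2$ is bounded above. So $e^p\in L^2$ and $p_2(y)\le-|y|^2$. Now (9) and (C) give
$$
|a(x)|\le2^n\big(\max e^p\big)\int e^{-|y|^2}dy\le2^n\|T\|.
$$

For sharpness, take $Q(s)=-\lambda|s|^2$ with $\lambda>0$. The monomials $s^\alpha$ form an orthogonal basis of eigenvectors of $T$, with eigenvalues $(1+\lambda)^{-n-|\alpha|}$. Thus $\|T\|=(1+\lambda)^{-n}$, while $a(0)=2^n(2+\lambda)^{-n}$. The ratio $a(0)/\|T\|$ tends to $2^n$ as $\lambda\to\infty$.

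### The upper bound

Suppose that $a$ is bounded. By (8), it suffices to show that $C_1,C_2\le4^n$.

Identify $s$ with $(\operatorname{Re}s,\operatorname{Im}s)\in\mathbb R^{2n}$, and write $|s|^2-q(s)=s^{\top}Ss$ with $S$ complex symmetric. By (1), $\operatorname{Re}S>\frac12I$. Put $G=S^{-1}$ and
$$
\zeta=\tfrac12\big(z+\bar w,\ i(\bar w-z)\big)\in\mathbb C^{2n}.
$$
The map $(z,w)\mapsto\zeta$ is a real linear bijection, and
$$
2\zeta^{\top}s=s\cdot\bar w+\bar s\cdot z,\qquad |\zeta|^2=\tfrac12(|z|^2+|w|^2),\qquad \zeta^{\top}\zeta=z\cdot\bar w .
$$
Applying (B) to the definition of $K$ therefore gives
$$
R_2(z,w)=\operatorname{Re}(\zeta^{\top}G\zeta)-|\zeta|^2. \tag{10}
$$

By Step 1, $R$ is bounded above, so $R_2\le0$. Replacing $\zeta$ by $e^{i\theta}\zeta$ yields $|\zeta^{\top}G\zeta|\le|\zeta|^2$ for all $\zeta$. Since $G$ is symmetric, polarization gives
$$
|\xi^{\top}G\zeta|\le\tfrac14\big(|\xi+\zeta|^2+|\xi-\zeta|^2\big)=1
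$$
for unit vectors $\xi,\zeta$. Hence $\|G\|\le1$.

For any $\zeta$, put $\eta=G\zeta$. Then $|\eta|\le|\zeta|$, and $\operatorname{Re}(\eta^*\zeta)=\operatorname{Re}(\eta^*S\eta)\ge\frac12|\eta|^2$. It follows that
$$
\big|\eta-\tfrac12\zeta\big|^2\le\tfrac12|\eta|^2+\tfrac14|\zeta|^2\le\tfrac34|\zeta|^2 .
$$
If $w=0$ or $z=0$, then $\zeta^{\top}\zeta=0$, and so
$$
|\zeta^{\top}G\zeta|=\big|\zeta^{\top}(\eta-\tfrac12\zeta)\big|\le\tfrac{\sqrt3}2|\zeta|^2 .
$$

By (10), we can thus write $R_2(z,0)=\frac12(\rho(z)-|z|^2)$, where $\rho$ is a real quadratic form with $|\rho(z)|\le\frac{\sqrt3}2|z|^2$ and $\rho(iz)=-\rho(z)$. The eigenvalues of $\rho$ on $\mathbb R^{2n}$ are therefore $\pm\mu_1,\dots,\pm\mu_n$ with $\mu_j^2\le\frac34$. Consequently
$$
C_1=2^n\prod_{j=1}^n(1-\mu_j^2)^{-1/2}\le4^n .
$$
The same argument with $z=0$ gives $C_2\le4^n$. This proves Theorem 2. ∎
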